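\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{\mathsf{b}}
\newcommand{\uxi}{\underline{\xi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[L\'evy processes conditioned to hit an interval]{General L\'evy processes conditioned to hit an interval continuously}
\author{Claude}
\date{Autonomous unpublished manuscript}

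\begin{document}

\begin{abstract}
D\"oring and Wei{\ss}mann used explicit formulas to condition stable processes to hit an interval continuously from the outside. We solve the problem for general real L\'evy processes. An $h$-transform that is absorbed continuously at the upper endpoint exists if and only if $0$ is regular for $(-\infty,0)$ and the resolvent is absolutely continuous. The corresponding harmonic function is unique up to a factor, and every harmonic function is a combination of this one, its counterpart for the lower endpoint and an invariant function. The conditioned laws converge under the regularity assumption alone, even when no such $h$-transform exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\xi$ be a real L\'evy process, killed when it enters $[-1,1]$. Typically the interval is entered by a jump. We ask whether $\xi$ can be conditioned to reach it continuously instead. For stable processes with jumps in both directions the answer was given by D\"oring and Wei{\ss}mann \cite{DW}. They found two explicit harmonic functions $v_1$ and $v_{-1}$, showed that the Doob $h$-transforms are absorbed continuously at $1$ and $-1$, and recovered these transforms from limiting conditionings. Their proofs rest on closed expressions for Green's functions, hitting distributions and the point of closest reach. Later extensions by Kyprianou, Palau and Saizmaa \cite{KPS} and by Kyprianou, Medina and Pardo \cite{KMP} treat spheres and hyperplanes, again for stable processes.\smallskip

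Beyond the stable case, the model result concerns the half-line. Under absolute continuity and regularity assumptions, Silverstein \cite{Sil} classified the harmonic functions of the half-line and found among them the renewal density of the ladder height process. Chaumont \cite{Ch96} used this density to condition a L\'evy process to hit $0$ continuously; for subordinators see also Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS}. When $0$ is regular for both half-lines, Chaumont \cite[Theorem 2]{Ch13} proved that the renewal density exists exactly when the resolvent is absolutely continuous. An interval differs from a half-line in that the process can jump over it and return. For the problem of \emph{avoiding} an interval, D\"oring, Watson and Weissmann \cite{DWW} dealt with this by summing over successive crossings, and formula \eqref{series} below is modelled on theirs; see also \cite{DKW,Iba}. Martin representations in much more general open sets are known under assumptions that give a boundary Harnack inequality, see Juszczyszyn and Kwa\'snicki \cite{JK} and Grzywny and Kwa\'snicki \cite{GK}.\smallskip

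In this article no scaling, no moments and no smoothness of the L\'evy measure are assumed. We determine exactly when the harmonic functions of \cite{DW} exist, show that there are no others apart from invariant ones, and prove convergence of the conditioned laws. Explicit formulas are replaced by translation invariance. Rather than waiting for the path to arrive at $1$, we stop it at a time at which it is at a local minimum from the left, and translate it so that it ends at $1$. Weighting these times by local time gives a measure on paths which yields the harmonic function and also bounds the conditioned laws from both sides.\smallskip

We first fix notation and list the classical facts that will be used.\smallskip

\textbf{L\'evy processes:} We work with the canonical process $\xi$ on the space of paths that are c\`adl\`ag before a lifetime $\zeta\le\infty$. The shifts are $\theta_t$, and $(\cF_t)$ is the right-continuous, universally completed natural filtration. Under $\mP^x$, $\xi$ is a L\'evy process started at $x$ and $\zeta=\infty$. Put $T_B=\inf\{t\ge0:\xi_t\in B\}$, $\uxi_t=\inf_{s\le t}\xi_s$, $D=\mR\setminus[-1,1]$ and
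\[
T=T_{[-1,1]},\qquad T_\eps=T_{(-1-\eps,1+\eps)},\qquad S_\eps=T_{(1,1+\eps)},\qquad \tau=T_{(-\infty,1]}.
\]
By quasi-left-continuity, almost surely $T_\eps\uparrow T$ as $\eps\searrow0$, and $\xi_{t-}\in D$ for all $t<T$. If $\mathbf e_q$ is an independent exponential time of rate $q$, then $\uxi_{\mathbf e_q}$ and $\xi_{\mathbf e_q}-\uxi_{\mathbf e_q}$ are independent (the Wiener--Hopf factorisation, \cite[Section 45]{Sato}). The following two conditions are assumed only where stated:
\begin{itemize}
\item[(R)] $0$ is regular for $(-\infty,0)$, i.e.\ $\mP^0(T_{(-\infty,0)}=0)=1$.
\item[(AC)] The law of $\xi_{\mathbf e_q}$ is absolutely continuous for some, equivalently all, $q>0$.
\end{itemize}
Unless another measure is named, ``a.e.'' refers to Lebesgue measure.\smallskip

\textbf{Ladder heights:} Assume (R). The facts in this paragraph can be found in \cite[Chapters III, IV and VI]{Ber}. The process $\xi-\uxi$ has a continuous local time $L$ at $0$. The descending ladder height process $H=\xi_0-\xi_{L^{-1}}$ is a strictly increasing, possibly killed subordinator. Let $\dr$, $\mu$ and $\kappa$ be its drift, L\'evy measure and killing rate, and put
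\[
U(\dd z)=\mE^0\int_0^\infty\1_{\{-\xi_t\in\dd z\}}\,\dd L_t,\qquad \bar\mu(w)=\kappa+\mu(w,\infty),\qquad m(\eps)=\dr+\int_0^\eps\bar\mu(w)\,\dd w.
\]
The renewal measure $U$ is a Radon measure without atoms. For $y>0$ and $f\ge0$,
\begin{equation}\label{passage}
\begin{split}
\mP^{1+y}(\tau=\infty)&=\kappa\, U[0,y),\\
\mE^{1+y}\big[f(\uxi_{\tau-},\xi_\tau);\tau<\infty,\xi_\tau<1\big]&=\int_{[0,y)}U(\dd z)\int_{(y-z,\infty)}\mu(\dd w)\,f(1+y-z,1+y-z-w).
\end{split}
\end{equation}
If $\dr=0$, the remaining event $\{\tau<\infty,\xi_\tau=1\}$ is null, so that
\begin{equation}\label{kesten}
\int_{[0,y)}\bar\mu(y-z)\,U(\dd z)=1,\qquad y>0.
\end{equation}
If $\dr>0$, one says that $\xi$ creeps downwards. Then $U$ has a continuous density $u$, and
\begin{equation}\label{creep}
\mP^{1+y}(\tau<\infty,\ \xi_{\tau-}=\xi_\tau=1)=\dr\,u(y)\longrightarrow1\qquad\text{as }y\searrow0.
\end{equation}

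\textbf{Killed processes and $h$-transforms:} Write $P_tf(x)=\mE^x[f(\xi_t);t<T]$ and $R_q=\int_0^\infty e^{-qt}P_t\,\dd t$. By an \emph{excessive} function we mean a Borel function $v:D\to[0,\infty]$, locally integrable on $D$, with $P_tv\uparrow v$ as $t\searrow0$. Then $qR_qv\uparrow v$ as $q\to\infty$. Hence, under (AC), two excessive functions that agree a.e.\ agree everywhere. If $v(x)<\infty$, there is a measure $\mM^x_v$ of mass $v(x)$ on paths in $D$ such that
\begin{equation}\label{htrafo}
\mM_v^x\big[F\cdot G\circ\theta_S;\,S<\zeta\big]=\mE^x\big[F\cdot\mM_v^{\xi_S}[G];\,S<T\big]
\end{equation}
for all stopping times $S$, all $\cF_S$-measurable $F\ge0$ and all measurable $G\ge0$; see \cite[Chapter 11]{CW} or \cite[Section 62]{Sha}. In particular $v(x)\ge\mE^x[v(\xi_S);S<T]$. For $0<v(x)<\infty$ the $h$-transform is $\mP_v^x=\mM_v^x/v(x)$. As in \cite{DW}, an excessive function is called \emph{harmonic} if
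\[
\mE^x\big[v(\xi_{T_{K^c}});\,T_{K^c}<T\big]=v(x)
\]
for all compact $K\subset D$ and all $x$ with $v(x)<\infty$. By \eqref{htrafo} this means that the $h$-transform leaves every compact subset of $D$ before $\zeta$. Continuous absorption is described by the events
\[
\cA_{1}=\{\zeta<\infty,\ \xi_{\zeta-}=1\},\qquad \cA_{-1}=\{\zeta<\infty,\ \xi_{\zeta-}=-1\}.
\]

\section{Main results}

We begin with existence and classification of harmonic functions, and then turn to conditioning, first from one side and then from both. Results of \cite{DW} are numbered as in the arXiv version of September 2018.

\subsection{Harmonic functions}

Let $\sigma_1=T_{(1,\infty)}$, and let $\sigma_{k+1}$ be the first entrance time into $(1,\infty)$ after the first visit to $(-\infty,-1)$ that follows $\sigma_k$.

\begin{theorem}\label{thm_harm}
For an arbitrary L\'evy process the following are equivalent.
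\begin{enumerate}[(a)]
\item There is an excessive function $v$, not a.e.\ zero, with $\mP^x_v(\cA_1)=1$ whenever $0<v(x)<\infty$.
\item Conditions \textup{(R)} and \textup{(AC)} hold.
\end{enumerate}
In this case $v$ is harmonic and unique up to a constant factor. Moreover, $U$ has a density $u$, and a suitable multiple $v_1$ of $v$ is given by
\begin{equation}\label{series}
v_1(x)=\sum_{k\ge1}\mE^x\big[u(\xi_{\sigma_k}-1);\,\sigma_k<T\big]\qquad\text{for a.e. }x\in D.
\end{equation}
For every $x\in D$ we have $v_1(x)>0$ if and only if $\mP^x(\sigma_1<T)>0$. In particular $v_1>0$ on $(1,\infty)$.
\end{theorem}

Objects belonging to $-\xi$ carry a hat, and $v_{-1}(x):=\hat v_1(-x)$. We set $v_1=0$ if (b) fails for $\xi$, and $v_{-1}=0$ if it fails for $-\xi$. These two functions account for the whole difference between harmonicity and invariance.

\begin{theorem}\label{thm_class}
Let $\xi$ be an arbitrary L\'evy process and let $v$ be harmonic. Then there are constants $a_1,a_{-1}\ge0$ such that
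\[
v=a_1v_1+a_{-1}v_{-1}+h\qquad\text{a.e.},
\]
where $h=\lim_{t\to\infty}P_tv$ is invariant, i.e.\ $P_th=h$ on $\{v<\infty\}$ for all $t$. Under \textup{(AC)} the decomposition holds at every point of $\{v<\infty\}$.
\end{theorem}

\begin{remark}\label{rem_stable}
For stable processes with two-sided jumps, the explicit continuous function called $v_1$ in \cite{DW} has property (a) by \cite[Proposition 2.2]{DW}. It is therefore a multiple of our $v_1$. Thus Theorem \ref{thm_harm} extends Theorem 2.1 and Proposition 2.2 of \cite{DW} to the largest possible class of L\'evy processes.
\end{remark}

\subsection{L\'evy processes absorbed from above (or below)}

Assume (R). Statements about the lower endpoint follow by passing to $-\xi$. Let $\xi^\pm_*=\inf\{|\xi_t|:t\ge0,\ \pm\xi_t\ge0\}$ be the distances of closest reach on the two sides of the origin. We consider four ways of asking for a close approach to $1$:
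\begin{align*}
A_\eps&=\{S_\eps<T\}, & B_\eps&=\{T_\eps<T,\ \xi_{T_\eps}>0\},\\
C'_\eps&=\{S_\eps<T=\infty\}, & C_\eps&=\{1<\xi_*^+<(1+\eps)\wedge\xi_*^-\}.
\end{align*}
The events $B_\eps$ and $C_\eps$ are those used in \cite{DW} for $\alpha\ge1$ and $\alpha<1$, respectively. The events in the second line are null unless
\begin{itemize}
\item[(E)] $\xi$ is transient and $\mP^y(T=\infty)>0$ for some $y>1$.
\end{itemize}
Under (E) the constant
\[
c=\kappa+\int_{(2,\infty)}\mP^{1-w}(T=\infty)\,\mu(\dd w)
\]
is positive, see Lemma \ref{lem_escape}. From now on $(E_\eps,K(\eps))$ denotes any one of the pairs
\[
(A_\eps,m(\eps)),\quad(B_\eps,m(\eps))\qquad\text{or, if (E) holds,}\qquad(C_\eps,c\eps),\quad(C'_\eps,c\eps).
\]
Under (AC), call $x\in D$ a \emph{good point} if
\[
\limsup_{\eps\searrow0}\frac1\eps\int_0^\eps v_1(x-w)\,\dd w\le v_1(x)<\infty.
\]

\begin{theorem}\label{thm_cond}
Assume \textup{(R)} and \textup{(AC)}, and let $x$ be a good point. Then
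\begin{equation}\label{asymp}
\lim_{\eps\searrow0}\frac{\mP^x(E_\eps)}{K(\eps)}=v_1(x).
\end{equation}
If $v_1(x)>0$, then $\mP^x(\,\cdot\,|\,E_\eps)\to\mP^x_{v_1}$ in total variation on $\cF_{T_\delta}$ for every $\delta>0$. In particular,
\[
\lim_{\delta\searrow0}\lim_{\eps\searrow0}\mP^x(\Lambda,\,t<T_\delta\,|\,E_\eps)=\mP^x_{v_1}(\Lambda,\,t<\zeta),\qquad\Lambda\in\cF_t.
\]
\end{theorem}

The restriction on the starting point is often void, but it cannot be dropped.

\begin{proposition}\label{prop_good}
Assume \textup{(R)} and \textup{(AC)}.
\begin{enumerate}[(i)]
\item Almost every point is good, and so is every point at which $v_1$ is finite and continuous.
\item Every point is good if $\xi$ creeps downwards or has bounded continuous resolvent densities.
\item There are a process satisfying \textup{(R)} and \textup{(AC)} and a point $x$ with $0<v_1(x)<\infty$ such that $\mP^x(1<T_{1/2}\,|\,A_\eps)$ does not converge to $\mP^x_{v_1}(1<T_{1/2})$.
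\end{enumerate}
\end{proposition}

By (i) and Remark \ref{rem_stable}, Theorem \ref{thm_cond} contains Theorems 2.3 and 2.4 of \cite{DW} for all starting points.\smallskip

Condition (R) does not imply (AC). For example, the driftless process with L\'evy measure $\sum_n\delta_{-1/n!}$ satisfies (R). Its characteristic exponent tends to $0$ along the sequence $2\pi k!$, so (AC) fails by the Riemann--Lebesgue lemma. For such processes there is no continuously absorbed $h$-transform. The conditioned process exists nonetheless. Let $W$ be the set of c\`adl\`ag paths $\omega:[0,\infty)\to\mR$ for which there is $\zeta=\zeta(\omega)\in(0,\infty)$ with
\[
\omega_s,\omega_{s-}\in D\quad\text{for }s<\zeta,\qquad\omega_{\zeta-}=\omega_s=1\quad\text{for }s\ge\zeta.
\]
Here $\omega_{0-}=\omega_0$. When convenient we identify $\omega\in W$ with the path killed at $\zeta$.

\begin{theorem}\label{thm_sing}
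Assume only \textup{(R)}. There is a measure $Q=\int V(\dd x)\,Q^x$ on $W$, where $V$ is a Radon measure on $D$ whose support contains $(1,\infty)$ and $Q^x$ is a probability measure on $\{\omega\in W:\omega_0=x\}$, such that the following hold for every choice of $E_\eps$.
\begin{enumerate}[(i)]
\item $K(\eps)^{-1}\mP^x(E_\eps)\,\dd x\to V(\dd x)$ vaguely on $D$ as $\eps\searrow0$.
\item For $V$-a.e.\ $x$, the law of $(\xi_{t\wedge S_\eps})_{t\ge0}$ under $\mP^x(\,\cdot\,|\,E_\eps)$ converges weakly to $Q^x$ in the Skorohod topology.
\item $Q$ is Markovian: $Q[F\cdot G\circ\theta_s;s<\zeta]=Q[F\cdot Q^{\omega_s}[G];s<\zeta]$ for all $F,G\ge0$ with $F$ depending only on $(\omega_r)_{r\le s}$.
\end{enumerate}
Under \textup{(AC)} we have $V(\dd x)=v_1(x)\,\dd x$ and $Q^x=\mP^x_{v_1}$ for $V$-a.e.\ $x$.
\end{theorem}

\subsection{L\'evy processes absorbed without restrictions}

If the side of absorption is not prescribed, the two endpoints compete.

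\begin{theorem}\label{thm_both}
Suppose that $\xi$ and $-\xi$ satisfy \textup{(R)} and \textup{(AC)}. Let $x$ be good for $\xi$, let $-x$ be good for $-\xi$, and let $v_1(x)v_{-1}(x)>0$. Convergence below is in total variation on every $\cF_{T_\delta}$, as $\eps\searrow0$.
\begin{enumerate}[(i)]
\item The laws $\mP^x(\,\cdot\,|\,T_\eps<T)$ converge if and only if the limit
\[
p=\lim_{\eps\searrow0}\frac{m(\eps)}{m(\eps)+\hat m(\eps)}
\]
exists. They then converge to $\mP^x_{v}$ with $v=pv_1+(1-p)v_{-1}$.
\item If $\xi$ and $-\xi$ satisfy \textup{(E)}, the laws $\mP^x(\,\cdot\,|\,1<\inf_t|\xi_t|<1+\eps)$ converge to $\mP^x_v$ with $v=cv_1+\hat cv_{-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a stable process with two-sided jumps and positivity parameter $\rho$, the functions $m(\eps)$ and $\hat m(\eps)$ are multiples of $\eps^{1-\alpha(1-\rho)}$ and $\eps^{1-\alpha\rho}$. So $p=1$ for $\rho<1/2$ and $p=0$ for $\rho>1/2$, in agreement with \cite[Theorem 2.8]{DW}. For $\rho=1/2$ the limit is $\mP^x_{v_1+v_{-1}}$. This corrects the boundary case of that theorem, where the limit is stated to be $\mP^x_{v_1}$. We do not extend Theorems 2.5 and 2.9 of \cite{DW}, which start from the process conditioned to avoid the origin.
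\end{remark}

\section{Proofs}

\subsection{Harmonic functions}

We first construct $Q$, assuming (R). For a stopping time $S$ put
\[
M_S=\Big\{t>S:\ \xi_t=\inf_{S\le s\le t}\xi_s\Big\},\qquad L^S_t=L_{t-S}\circ\theta_S,\quad t\ge S.
\]
The measure $\dd L^S$ has no atoms and is carried by $M_S$. These measures can be glued together.

\begin{lemma}\label{lem_ell}
Assume \textup{(R)}. There is a $\sigma$-finite random measure $\ell$ on $(0,\infty)$, depending only on the increments of $\xi$, such that:
\begin{enumerate}[(i)]
\item for each stopping time $S$, almost surely the restriction of $\ell$ to $M_S$ is $\dd L^S$;
\item for each $s\ge0$, almost surely the restriction of $\ell$ to $(s,\infty)$ is $\ell\circ\theta_s$ translated by $s$;
\item for each stopping time $S$, almost surely, $\ell$-a.e.\ $t\in M_S$ is a continuity point of $\xi$ and satisfies $\inf_{S\le s\le r}\xi_s>\xi_t$ for all $r\in[S,t)$.
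\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\le S'$ be stopping times and let $R=\inf\{t\ge S':\xi_t=\inf_{S\le s\le t}\xi_s\}$. If $R<\infty$, then by right-continuity $\xi_R$ is the infimum of $\xi$ over both $[S,R]$ and $[S',R]$. Hence $M_S\cap M_{S'}$ equals $M_R$ up to the point $R$. By additivity of local time, $\dd L^S$ and $\dd L^{S'}$ both equal $\dd L^R$ after $R$. So they agree on $M_S\cap M_{S'}$. For unordered stopping times apply this to their minimum and maximum.

Consequently there is a unique measure $\ell$, carried by the union of the sets $M_r$ with $r\ge0$ rational, whose restriction to each $M_r$ is $\dd L^r$. Every $M_S$ is contained in this union, which gives (i). Applying (i) to the times $s+r$, $r$ rational, gives (ii).

For (iii) we may take $S=0$. Jump times are countable, hence $\dd L$-null. Further, $\dd L$-a.e.\ $t$ is of the form $L^{-1}_a$ with $a>0$ a continuity point of $L^{-1}$. If $r<t$, then $r<L^{-1}_{a'}$ for some $a'<a$, and so $\uxi_r\ge\xi_0-H_{a'}>\xi_0-H_a=\xi_t$.
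\end{proof}

For $t>0$ let $\omega^t=(1+\xi_{s\wedge t}-\xi_t)_{s\ge0}$ be the path stopped at $t$ and translated so as to end at $1$. Under (R) the process has no intervals of constancy, so $\zeta(\omega^t)=t$ whenever $\omega^t\in W$. Define
\begin{equation}\label{defQ}
Q[\Phi]=\mE^x\int_0^\infty(\Phi\1_W)(\omega^t)\,\ell(\dd t),\qquad V=Q(\omega_0\in\cdot\,).
\end{equation}
This does not depend on $x$. By Lemma \ref{lem_ell} with $S=0$,
\begin{equation}\label{QU}
Q(\omega_0-1\in\dd z,\ \omega_s>1\text{ for all }s<\zeta)=U(\dd z).
\end{equation}
The part of $Q$ in \eqref{QU} is familiar from the splitting of a L\'evy process at its infimum \cite{GP}. The rest of $Q$ accounts for jumps over the interval. Let $N_s$ be the set of paths with $\omega_r,\omega_{r-}\in D$ for all $r\le s$.

\begin{lemma}\label{lem_Q}
Assume \textup{(R)}. For $F,G\ge0$ with $F$ depending only on $(\omega_r)_{r\le s}$,
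\begin{equation}\label{shift}
Q[F\cdot G\circ\theta_s;\,s<\zeta]=\int Q(\dd\omega)\,G(\omega)\,\mE^0\big[(F\1_{N_s})(\omega_0+\xi-\xi_s)\big].
\end{equation}
The measure $V$ is finite on bounded sets and has no atoms. Under \textup{(AC)} it is absolutely continuous.
\end{lemma}

\begin{proof}
For $t>s$ we have $\omega^t\in W$ if and only if $\omega^t\in N_s$ and $\theta_s\omega^t\in W$. The path $\theta_s\omega^t$ is the path $\omega^{t-s}$ built from the increments of $\xi$ after time $s$, while $\omega^t_r=\omega^t_s+\xi_r-\xi_s$ for $r\le s$. Thus \eqref{shift} follows from Lemma \ref{lem_ell}(ii) and the independence of the increments before and after $s$.

By (R), $T_{(-\infty,-y)}\to0$ $\mP^0$-almost surely as $y\searrow0$. By right-continuity there is therefore $\beta\in(0,1]$ such that, from any starting point in $[0,\beta]$, the first passage below $0$ lands below $-1$ with probability at most $1/2$. Let $J=[a,a+\beta]$ with $a\in\mR$. Then $V(1-J)$ is the $\mP^0$-expected $\ell$-measure of
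\[
Z=\{t:\ \xi_t\in J,\ \omega^t\in W\}.
\]
If $t\in Z$, the path does not visit $[\xi_t-2,\xi_t]$ before $t$. Let $\rho_1=T_J$, let $\rho_k'$ be the first passage time below $a$ after $\rho_k$, and let $\rho_{k+1}$ be the next entrance time into $J$. Then $Z\cap(\rho_k,\rho_k')\subset M_{\rho_k}$, so the conditional expectation of $\ell(Z\cap[\rho_k,\rho'_k])$ given $\cF_{\rho_k}$ is at most $U[0,\beta]$. Moreover, $Z$ has no points after $\rho_k'$ unless $\xi_{\rho_k'}<a-1$, which has conditional probability at most $1/2$. Summing over $k$ gives $V(1-J)\le2U[0,\beta]$.

Finally, take $G=1$ and $F=\1_{\{\omega_0\in B\}}$ in \eqref{shift} and integrate over $s$:
\[
Q[\zeta;\,\omega_0\in B]\le\int V(\dd y)\int_0^\infty\mP^0(y-\xi_s\in B)\,\dd s.
\]
The right-hand side vanishes if $B$ is a singleton, because $\xi$ is not a compound Poisson process \cite[Proposition I.15]{Ber}. Under (AC) it vanishes for every Lebesgue null set $B$. Since $\zeta>0$, in both cases $V(B)=0$.
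\end{proof}

In particular we can disintegrate $Q=\int V(\dd x)\,Q^x$ with respect to $\omega_0$.

\begin{proposition}\label{prop_exist}
Assume \textup{(R)} and \textup{(AC)}. Then $V$ has an excessive density $v_1$, and $Q=\int_D\mM^x_{v_1}\,\dd x$. Whenever $v_1(x)<\infty$, the measure $\mM^x_{v_1}$ is carried by $\cA_1$. In particular $v_1$ is harmonic.
\end{proposition}

\begin{proof}
Let $f$ be any Borel density of $V$. Take $G=1$ in \eqref{shift} and substitute $x=\omega_0-\xi_s$. This gives
\begin{equation}\label{Qh}
Q[F;\,s<\zeta]=\int_D\mE^x[F f(\xi_s);\,s<T]\,\dd x.
\end{equation}
So $P_sf$ is a density of $Q(\omega_0\in\cdot\,,s<\zeta)$. Hence $P_sf\le f$ a.e., $qR_qf\le f$ a.e., and $qR_qf\,\dd x\uparrow V$ as $q\to\infty$. By (AC), $R_q$ turns inequalities that hold a.e.\ into inequalities that hold everywhere. Thus $P_sR_qf=R_qP_sf\le R_qf$ everywhere. Also $P_sR_qf=e^{qs}\int_s^\infty e^{-qt}P_tf\,\dd t\to R_qf$ as $s\searrow0$, so $R_qf$ is excessive. For $q'>q$ the resolvent equation gives
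\[
R_qf=R_{q'}f+(q'-q)R_{q'}R_qf\le\frac{q'}{q}R_{q'}f.
\]
Therefore $qR_qf$ increases to a density $v_1$ of $V$, which is excessive as an increasing limit of excessive functions.

With $f=v_1$, \eqref{Qh} says that $Q$ and $\int_D\mM^x_{v_1}\dd x$ agree on all events $\Lambda\cap\{s<\zeta\}$ with $\Lambda$ depending on the path up to time $s$. So the two measures are equal, and $\mM^y_{v_1}(\cA_1^c)=0$ for a.e.\ $y$. Now let $v_1(x)<\infty$. By \eqref{htrafo} and (AC),
\[
\mM^x_{v_1}(\cA_1^c,\,s<\zeta)=\mE^x\big[\mM_{v_1}^{\xi_s}(\cA_1^c);\,s<T\big]=0\qquad\text{for a.e. }s>0.
\]
Letting $s\searrow0$ gives $\mM^x_{v_1}(\cA_1^c)=0$. Paths in $\cA_1$ leave every compact subset of $D$ before $\zeta$, so $v_1$ is harmonic.
\end{proof}

The next result gives necessity and uniqueness together. Let
\[
\Gamma=\cA_1\cap\{\xi_t>1\text{ for all }t<\zeta\}.
\]
A path in $\cA_1$ jumps over the interval only finitely often. Splitting at the last $\sigma_k$ and using \eqref{htrafo}, we get for excessive $v$ and $v(x)<\infty$
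\begin{equation}\label{last}
\mM_v^x(\cA_1)=\sum_{k\ge1}\mE^x\big[\mM_v^{\xi_{\sigma_k}}(\Gamma);\,\sigma_k<T\big].
\end{equation}
On $\{\sigma_k<T\}$, the time $\sigma_k$ is $0$ or the time of a jump larger than $2$. These jump times can be enumerated using only the increments. So, by Fubini's theorem, changing $y\mapsto\mM^y_v(\Gamma)$ on a null set changes the right-hand side of \eqref{last} only on a null set of $x$.

\begin{proposition}\label{prop_unique}
Let $\xi$ be an arbitrary L\'evy process and let $v$ be excessive. If $x\mapsto\mM^x_v(\cA_1)$ is not a.e.\ zero, then \textup{(R)} and \textup{(AC)} hold, and $\mM^x_v(\cA_1)=av_1(x)$ a.e.\ for some $a\in(0,\infty)$.
\end{proposition}

\begin{proof}
For $q\ge0$ let $w_q(x)=\mM^x_v[e^{-q\zeta};\Gamma]$, defined as $0$ if $x\le1$ or $v(x)=\infty$. By \eqref{last}, $w_0$ is not a.e.\ zero. In particular $\xi$ does not have nondecreasing paths. Fix $q>0$ and let $\lambda_q$ be the law of $-\uxi_{\mathbf e_q}$ under $\mP^0$. Its support contains some $z_0>0$. We claim that
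\begin{equation}\label{claim}
w_q(1+z)\,\dd z=a_q\,\lambda_q(\dd z)\quad\text{on }[0,\infty),\qquad\text{with }0<a_q<\infty.
\end{equation}

Let $\eps<z_0/2$, $n\ge1$ and $O=\int_0^\zeta\1_{(1,1+\eps)}(\xi_t)\,\dd t$. On $\Gamma$ we have $0<O<\infty$ and
\[
1-e^{-nO}=\int_0^\zeta n\1_{(1,1+\eps)}(\xi_t)\,e^{-nO\circ\theta_t}\,\dd t.
\]
Put $\phi_n(y)=n\1_{(1,1+\eps)}(y)\,\mM^y_v[e^{-q\zeta-nO};\Gamma]$, with $\phi_n(y)=0$ if $v(y)=\infty$. By \eqref{htrafo} and the Wiener--Hopf factorisation, for a.e.\ $x>1$,
\begin{equation}\label{conv}
\mM_v^x\big[e^{-q\zeta}(1-e^{-nO});\Gamma\big]=\frac1q\,\mE^x\big[\phi_n(\xi_{\mathbf e_q});\,\mathbf e_q<\tau\big]=\int\psi_n(x-z)\,\lambda_q(\dd z),
\end{equation}
where
\[
\psi_n(y)=\frac1q\,\1_{\{y>1\}}\,\mE^0\big[\phi_n(y+\xi_{\mathbf e_q}-\uxi_{\mathbf e_q})\big].
\]
Here we used that $\{\mathbf e_q<\tau\}=\{\uxi_{\mathbf e_q}>1\}$ almost surely unless $x-1$ is an atom of $\lambda_q$. The important point is that $\psi_n$ vanishes outside $(1,1+\eps)$. Integrating \eqref{conv} over $[1+z_0/2,1+2z_0]$ gives
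\[
\lambda_q[z_0/2,3z_0/2]\int\psi_n(y)\,\dd y\le\int_{1+z_0/2}^{1+2z_0}v(x)\,\dd x<\infty.
\]
As $n\to\infty$, the left-hand side of \eqref{conv} increases to $w_q(x)$. Hence $\int\psi_n$ increases to $a_q:=\int w_q$, which is therefore finite. It is positive because $w_0$ is not a.e.\ zero. Let $f$ be bounded and uniformly continuous. Integrating \eqref{conv} against $f$ and letting $n\to\infty$, we obtain
\[
\Big|\int f(x)w_q(x)\,\dd x-a_q\int f(1+z)\,\lambda_q(\dd z)\Big|\le a_q\sup_{|y-y'|\le\eps}|f(y)-f(y')|.
\]
Letting $\eps\searrow0$ proves \eqref{claim}.

So $\lambda_q$ is absolutely continuous. In particular $\lambda_q\{0\}=0$, which is (R). By the Wiener--Hopf factorisation $\xi_{\mathbf e_q}$ has an absolutely continuous law, which is (AC). Hence $v_1$ exists, and \eqref{claim} also holds for the functions $w_q^1$ built from $v_1$. Thus $w_q$ is a.e.\ a constant multiple of $w^1_q$. As $q\searrow0$, these functions increase to $w_0$ and $w_0^1$, which are finite and not a.e.\ zero. It follows that $w_0=aw_0^1$ a.e.\ for some $a\in(0,\infty)$. Now apply \eqref{last} to $v$ and to $v_1$.
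\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_harm}]
By \eqref{QU}, $V\ne0$, so Proposition \ref{prop_exist} shows that (b) implies (a). If $v$ is as in (a), Proposition \ref{prop_unique} gives (b) and $v=av_1$ a.e., hence everywhere. In particular $v$ is harmonic. By \eqref{QU} and Proposition \ref{prop_exist}, $z\mapsto\mM_{v_1}^{1+z}(\Gamma)$ is a density of $U$. So \eqref{last} is \eqref{series}.

It remains to prove the statement on positivity. The $1$-potential measure of $H$ is equivalent to $U$ and so has a density $f$. Its support is $[0,\infty)$, being a closed additive semigroup with arbitrarily small positive elements. The function $f*f$ is lower semicontinuous, so it is positive on a dense open subset of $(0,\infty)$. Hence $f*f*f>0$ on $(0,\infty)$. The resolvent equation gives $u\ge f*f*f$ a.e. Thus $v_1>0$ a.e.\ on $(1,\infty)$, and then everywhere on $(1,\infty)$ because $v_1\ge R_1v_1$. Consequently $v_1(x)\ge\mE^x[v_1(\xi_{\sigma_1});\sigma_1<T]>0$ if $\mP^x(\sigma_1<T)>0$. Conversely, suppose $\mP^x(\sigma_1<T)=0$. Then $\mP^y(\sigma_1<T)=0$ for $R_q(x,\cdot)$-a.e.\ $y$. By \eqref{series} and (AC), $qR_qv_1(x)=0$ for all $q$, so $v_1(x)=0$.
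\end{proof}

\subsection{Behaviour at the killing time}

For Theorem \ref{thm_class} we must exclude that an $h$-transform oscillates or escapes to infinity in finite time. Integration over the starting point takes the place of a Harnack inequality.

\begin{lemma}\label{lem_limit}
Let $\xi$ be an arbitrary L\'evy process and let $v$ be excessive. For a.e.\ $x$, the limit $\xi_{\zeta-}$ exists in $\mR$ $\mM_v^x$-almost everywhere on $\{\zeta<\infty\}$.
\end{lemma}

\begin{proof}
Extend $v$ by $0$ to $[-1,1]$.

\emph{Step 1: on $\{\zeta<\infty\}$, either $\xi_{\zeta-}$ exists in $\mR$ or $|\xi_t|\to\infty$ as $t\uparrow\zeta$.} This is clear if $\xi$ has monotone paths, so assume that it does not. We first check that $v$ is integrable near $\pm1$. Let $\rho=T_{(-\infty,-1)}$ and choose $r\ge1$ with $\pi:=\mP^0(\rho<\infty,\xi_\rho\ge-r)>0$. For $x>2$,
\[
v(x)\ge\mE^0\big[v(x+\xi_\rho);\,\rho<\infty,\ x+\xi_\rho>1\big].
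\]
Integrating over $x\in(2,r+2)$ gives $\pi\int_1^2v\le\int_2^{r+2}v<\infty$. The argument at $-1$ is the same.

Now let $\delta>0$, $\rho_0=0$ and $\rho_{i+1}=\inf\{s>\rho_i:|\xi_s-\xi_{\rho_i}|>\delta\}$. These times depend only on the increments. So by \eqref{htrafo}, for all $t,r>0$,
\[
\int_D\mM_v^x\big[\#\{i:\rho_i<t\wedge\zeta,\ |\xi_{\rho_i}|\le r\}\big]\,\dd x\le\mE^0\big[\#\{i:\rho_i<t\}\big]\int_{-r}^rv(y)\,\dd y<\infty.
\]
If $\zeta<\infty$ and $\xi_{\zeta-}$ does not exist in $\mR$, then for some rational $\delta$ all $\rho_i$ are smaller than $\zeta$ and increase to $\zeta$. Outside a null set, the last display forces $|\xi_{\rho_i}|\to\infty$, and hence $|\xi_t|\to\infty$.

\emph{Step 2: there is no explosion.} Fix $\delta>0$ and choose $s>0$ with $\mP^0(\sup_{r\le s}|\xi_r|\le\delta)\ge1/2$. Let $I\subset\{|x|\ge1+3\delta\}$ be an interval of length $\delta$ and let $I'$ be its closed $\delta$-neighbourhood. For $|z|$ large enough,
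\begin{equation}\label{harnack}
\int_{I'}P_sv(x+z)\,\dd x\ge\mE^0\Big[\int_{I'}v(x+z+\xi_s)\,\dd x;\ \sup_{r\le s}|\xi_r|\le\delta\Big]\ge\frac12\int_Iv(x+z)\,\dd x.
\end{equation}
Let $\tau_n=\inf\{r:|\xi_r-\xi_0|>n\}$ and fix $t>0$. Under $\mP^0$, let $G_n$ be the event that $\tau_n<t$ and $x+\xi_r\in D$ for all $x\in I'$ and $r\le\tau_n$. The second requirement is met as soon as, for one $x\in I$, the path $x+\xi$ avoids $(-1-3\delta,1+3\delta)$ up to time $\tau_n$. For large $n$, \eqref{htrafo} and \eqref{harnack} therefore give
\begin{align*}
\int_I\mM_v^x(\tau_n<t\wedge T_{3\delta}\wedge\zeta)\,\dd x
&\le\mE^0\Big[\int_Iv(x+\xi_{\tau_n})\,\dd x;\,G_n\Big]\\
&\le2\,\mE^0\Big[\int_{I'}P_sv(x+\xi_{\tau_n})\,\dd x;\,G_n\Big]\\
&\le2\int_{I'}\mM^x_v(\tau_n<t,\ \tau_n+s<\zeta)\,\dd x.
\end{align*}
The events in the last line decrease to the empty set, since paths are bounded on compact subintervals of $[0,\zeta)$. As $v$ is integrable on $I'$, the last line tends to $0$. Hence, for a.e.\ $x\in I$, the unbounded paths with $\zeta<t$ that never enter $(-1-3\delta,1+3\delta)$ form an $\mM^x_v$-null set. By \eqref{htrafo}, left limits before $\zeta$ lie in $D$ almost everywhere, so a path with $|\xi_r|\to\infty$ as $r\uparrow\zeta$ keeps a positive distance from $[-1,1]$. Countably many choices of $t$, $\delta$ and $I$ complete the proof.
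\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_class}]
Almost every path with $\zeta<\infty$ and $\xi_{\zeta-}\in D$ stays in a compact subset of $D$. Since $v$ is harmonic, such paths form an $\mM_v^x$-null set. By Lemma \ref{lem_limit}, for a.e.\ $x$,
\[
v(x)=\mM_v^x(\cA_1)+\mM_v^x(\cA_{-1})+\mM^x_v(\zeta=\infty).
\]
Proposition \ref{prop_unique}, applied to $\xi$ and $-\xi$, identifies the first two terms. The third is $\lim_{t\to\infty}P_tv(x)=h(x)$, and $P_th=h$ on $\{v<\infty\}$ by dominated convergence. Under (AC), apply $qR_q$ to the decomposition and let $q\to\infty$ to obtain it at every point of $\{v<\infty\}$.
\end{proof}

\subsection{Conditioning and $h$-transform}

Throughout this section (R) is assumed. We write $\xi^\eps=(\xi_{t\wedge S_\eps})_{t\ge0}$, and we use the same superscript for any other path stopped on entering $(1,1+\eps)$.

\subsubsection{The creeping case}

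If $\xi$ creeps downwards, conditioning on $A_\eps$ or $B_\eps$ amounts in the limit to conditioning on the event $\cC=\{T<\infty,\ \xi_{T-}=\xi_T=1\}$.

\begin{lemma}\label{lem_creep}
Let $\dr>0$ and let $E_\eps$ be $A_\eps$ or $B_\eps$. Then \textup{(AC)} holds and \eqref{asymp} holds for all $x\in D$. If $v_1(x)>0$, the law of $\xi^\eps$ under $\mP^x(\,\cdot\,|\,E_\eps)$ converges weakly to $\mP^x_{v_1}$, regarded as a measure on $W$.
\end{lemma}

\begin{proof}
The function $v(x)=\mP^x(\cC)$ is excessive, and $\mM_v^x$ is the law of the path killed at $T$ under $\mP^x(\,\cdot\,\cap\cC)$. By \eqref{creep}, $\mM_v^{1+y}(\Gamma)=\dr u(y)$. So Theorem \ref{thm_harm} gives (AC), and \eqref{series} and \eqref{last} give $v=\dr v_1$. By the strong Markov property at $S_\eps$,
\[
\mP^x(A_\eps\setminus\cC)\le\sup_{0<y\le\eps}\big(1-\dr u(y)\big)\longrightarrow0.
\]
On $\cC$, the path stopped at $T$ lies in $W$ almost surely. Hence $B_\eps$ occurs for all small $\eps$, and $\xi^\eps$ converges uniformly to that stopped path. Since $B_\eps\subset A_\eps$, we get $\1_{E_\eps}\to\1_\cC$ in $L^1(\mP^x)$. All claims follow, because $m(\eps)\to\dr$.
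\end{proof}

\subsubsection{Comparison with $Q$}

For the events $C_\eps$ and $C_\eps'$ we need the probability of escaping from a point near $1$. For $\eps\ge0$ put $e_\eps(x)=\mP^x(T_{[-1-\eps,1]}=\infty)$.

\begin{lemma}\label{lem_escape}
Under \textup{(E)} we have $0<c<\infty$, and $e_\eps(1+y)/U[0,y)\to c$ as $y\searrow0$ and $\eps\to0$ jointly, with $\eps=0$ allowed.
\end{lemma}

\begin{proof}
We use two facts. By transience and quasi-left-continuity, a path that misses $[-1,1]$ almost surely keeps a positive distance from it. By (R), a path that hits $[-1,1]$ almost surely hits $[-1,1)$.

For $y<1$, \eqref{passage} gives $e_\eps(1+y)=\int_{[0,y)}c_\eps(y-z)\,U(\dd z)$, where
\[
c_\eps(r)=\kappa+\int_{(2,\infty)}\mP^{1-w}\big(T_{[-1-\eps-r,1-r]}=\infty\big)\,\mu(\dd w).
\]
By the two facts and bounded convergence, $c_\eps(r)\to c<\infty$ as $\eps,r\to0$. This proves the limit.

Suppose $c=0$. Then $\kappa=0$, so $\tau<\infty$ almost surely. For $\mu$-a.e.\ $w$ and all $r>0$,
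\[
\mP^{1+r-w}\big(T_{[-1,1+r)}=\infty\big)=\mP^{1-w}\big(T_{[-1-r,1)}=\infty\big)\le e_0(1-w)=0.
\]
By \eqref{passage}, a path started above $1$ therefore almost surely visits $[-1,\uxi_{\tau-})$ at or after time $\tau$. Start at $y>1$ and apply this at each $\sigma_k$. On $\{T=\infty\}$, each sojourn in $(1,\infty)$ is then followed by another one with a smaller infimum. So the path visits $(1,y]$ at arbitrarily large times. By transience $\mP^y(T=\infty)=0$ for all $y>1$, contradicting (E).
\end{proof}

We now treat together all cases not covered by Lemma \ref{lem_creep}. Let $k=\bar\mu$ if $E_\eps$ is $A_\eps$ or $B_\eps$ (so $\dr=0$), and let $k\equiv c$ if $E_\eps$ is $C_\eps$ or $C'_\eps$. In both cases $k$ is nonincreasing, positive near $0$, and $K(\eps)=\int_0^\eps k$. Put
\[
k_\eps=k\1_{(0,\eps)},\qquad g(1+y)=\int_{[0,y)}k(y-z)\,U(\dd z).
\]
There are constants $\gamma_\eps\to1$ such that, for small $\eps$ and $|x|>1+\eps$,
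\begin{equation}\label{cond}
\gamma_\eps^{-1}\1_{B_\eps}\,g(\xi_{S_\eps})\le\mP^x(E_\eps\,|\,\cF_{S_\eps})\le\gamma_\eps\1_{A_\eps}\,g(\xi_{S_\eps}).
\end{equation}
For $A_\eps$ and $B_\eps$ this holds with $\gamma_\eps=1$, because $g=1$ by \eqref{kesten}. For $C_\eps\subset C'_\eps$, note that $\mP^x(C'_\eps\,|\,\cF_{S_\eps})=\1_{A_\eps}e_0(\xi_{S_\eps})$. Moreover, a path in $B_\eps$ that misses $[-1-\eps,1]$ after $S_\eps$ lies in $C_\eps$ almost surely, so $\mP^x(C_\eps\,|\,\cF_{S_\eps})\ge\1_{B_\eps}e_\eps(\xi_{S_\eps})$. Since $\xi_{S_\eps}\in(1,1+\eps]$ on $A_\eps$, Lemma \ref{lem_escape} gives \eqref{cond}.

For $0<\eta\le1$ let $W_\eta$ consist of the paths $\omega\in W$ that never visit $(-1-2\eta,-1)$ and that stay in $[1,\infty)$ from time $S_\eta(\omega)$ on. Define
\[
\Delta_\eta(\omega)=1\wedge\Big(\eta+\sup_{s\ge S_\eta(\omega)}(\omega_s-1)\Big)\quad\text{on }W_\eta,\qquad\Delta_\eta=1\quad\text{on }W\setminus W_\eta.
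\]
By the definition of $W$, as $\eta\searrow0$ we have $W_\eta\uparrow W$, $S_\eta\uparrow\zeta$ and $\Delta_\eta\to0$ pointwise on $W$. Finally put
\[
I_\eps^x(\Phi)=Q\big[k_\eps(x-\omega_0)\,\Phi\big].
\]
The following estimate is the key to all conditionings.

\begin{proposition}\label{prop_sandwich}
Let $F$ be a measurable function of the path with values in $[0,1]$ which is $1$-Lipschitz for the uniform distance. For small $\eps\le\eta$ and $|x|>1+\eps$,
\begin{equation}\label{sandwich}
\gamma_\eps^{-1}I_\eps^x\big((F-\Delta_\eta)^+\big)\le\mE^x[F(\xi^\eps);E_\eps]\le\gamma_\eps I^x_\eps\big((F+\Delta_\eta)\wedge1\big).
\end{equation}
\end{proposition}

\begin{proof}
Write $S=S_\eps$. By Lemma \ref{lem_ell}(i) and the strong Markov property, on $A_\eps$,
\begin{equation}\label{gell}
g(\xi_S)=\mE^x\Big[\int_{M_S}k_\eps(\xi_t-1)\,\ell(\dd t)\,\Big|\,\cF_S\Big].
\end{equation}
Consider a time $t$ with $w:=\xi_t-1\in(0,\eps)$. Then $w=x-\omega^t_0$, and $\xi=\omega^t+w$ on $[0,t]$.

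Suppose that $A_\eps$ occurs and $t\in M_S$. Before $S$ the path $\xi$ avoids $[-1,1+\eps)$. So $\omega^t$ avoids $(-1-w,1+\eps-w)$, a neighbourhood of $[-1,1]$, during that time. Together with Lemma \ref{lem_ell}(iii) this shows $\omega^t\in W$ for $\ell$-a.e.\ such $t$. Also $\xi^\eps=(\omega^t+w)^\eps$. Hence \eqref{cond}, \eqref{gell} and \eqref{defQ} give
\begin{equation}\label{up}
\mE^x[F(\xi^\eps);E_\eps]\le\gamma_\eps\,Q\big[k_\eps(x-\omega_0)\,F\big((\omega+x-\omega_0)^\eps\big)\big].
\end{equation}

Conversely, suppose that $\omega^t\in W_\eta$. On $[0,t]$ the path $\xi$ then takes values in $(-\infty,-1-\eps)\cup[1+w,\infty)$. It follows that $T_\eps=S=S_{\eps-w}(\omega^t)\in[S_\eta(\omega^t),t)$. So $B_\eps$ occurs and $t\in M_S$. The same three formulas now give
\begin{equation}\label{low}
\mE^x[F(\xi^\eps);E_\eps]\ge\gamma_\eps^{-1}\,Q\big[k_\eps(x-\omega_0)\,F\big((\omega+x-\omega_0)^\eps\big);\,W_\eta\big].
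\end{equation}

For $\omega\in W_\eta$ and $0<w<\eps\le\eta$, the path $\omega+w$ is stopped no earlier than $S_\eta(\omega)$, at a point of $(1,1+\eps]$. Thus $|F((\omega+w)^\eps)-F(\omega)|\le\Delta_\eta(\omega)$. Inserting this in \eqref{up} and \eqref{low}, and using $\Delta_\eta=1$ off $W_\eta$, proves \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sing}]
Let $Q$ and $V$ be given by \eqref{defQ}. By \eqref{QU}, the support of $V$ contains $(1,\infty)$, since that of $U$ is $[0,\infty)$. Part (iii) holds because the right-hand side of \eqref{shift} does not change when $G(\omega)$ is replaced by $Q^{\omega_0}[G]$. The last sentence of the theorem is Proposition \ref{prop_exist}. In the situation of Lemma \ref{lem_creep}, parts (i) and (ii) follow from that lemma and bounded convergence. In all other cases we use \eqref{sandwich}.

(i) For continuous $f\ge0$ with compact support in $D$ and bounded $\Phi\ge0$,
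\[
\frac1{K(\eps)}\int f(x)I^x_\eps(\Phi)\,\dd x=Q\Big[\frac{\Phi}{K(\eps)}\int_0^\eps k(w)f(\omega_0+w)\,\dd w\Big]\longrightarrow Q[\Phi f(\omega_0)].
\]
Apply this to both sides of \eqref{sandwich} with $F=1$, and let $\eta\searrow0$.

(ii) The Skorohod topology is separable and has a metric dominated by the uniform distance. So there is a countable family of functions $F$ as in Proposition \ref{prop_sandwich}, including $F=1$, that determines weak convergence. Let $\Phi$ range over the countably many functions $(F-\Delta_\eta)^+$ and $(F+\Delta_\eta)\wedge1$ with $1/\eta\in\mathbb N$. Put $J_r(\Phi)=Q[\Phi;\,x-r<\omega_0<x]$. For $V$-a.e.\ $x$ we have $J_r(1)>0$ for all $r>0$, and
\begin{equation}\label{diff}
\lim_{r\searrow0}J_r(\Phi)/J_r(1)=Q^x[\Phi]\qquad\text{for all these }\Phi.
\end{equation}
Indeed, as $V$ has no atoms, this is the one-sided Lebesgue differentiation theorem after a change of variables by the distribution function of $V$. Fix such an $x$.

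Since $k$ is nonincreasing, each set $\{k_\eps>a\}$, $a>0$, is empty or an interval with endpoints $0$ and $r(a)\le\eps$. With $r(a)=0$ in the empty case,
\begin{equation}\label{cake}
I_\eps^x(\Phi)=\int_0^\infty J_{r(a)}(\Phi)\,\dd a.
\end{equation}
In particular $I^x_\eps(1)>0$. To see that it is finite, choose $\eta$ with $Q^x[\Delta_\eta]<1/2$. For small $\eps$, \eqref{diff}, \eqref{cake} and \eqref{sandwich} give $I_\eps^x(1)\le2I^x_\eps(1-\Delta_\eta)\le2\gamma_\eps$. Now \eqref{diff} and \eqref{cake} imply $I_\eps^x(\Phi)/I^x_\eps(1)\to Q^x[\Phi]$. Divide \eqref{sandwich} by $I^x_\eps(1)$, and let first $\eps\searrow0$ and then $\eta\searrow0$. We obtain
\begin{equation}\label{ratio}
\lim_{\eps\searrow0}\frac{\mE^x[F(\xi^\eps);E_\eps]}{I_\eps^x(1)}=Q^x[F].
\end{equation}
The case $F=1$ shows that $\mP^x(E_\eps)>0$ for small $\eps$, and dividing by it proves (ii).
\end{proof}

\subsubsection{Convergence in total variation}

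Under (AC), a lower bound at almost every point and an upper bound at the starting point are enough.

\begin{lemma}\label{lem_scheffe}
Assume \textup{(AC)}, and let $v$ be a nonnegative combination of $v_1$ and $v_{-1}$. Let $\eps_n\searrow0$ and $K_n>0$, and let $G_n$ be events with $\1_{G_n}=\1_{G_n}\circ\theta_t$ on $\{t<T_{\eps_n}\}$ for all $t$. Suppose that
\[
f(y):=\liminf_{n\to\infty}\mP^y(G_n)/K_n\ge v(y)
\]
for a.e.\ $y\in D$. Then this holds for all $y\in D$. If in addition $\limsup_n\mP^x(G_n)/K_n\le v(x)$ and $0<v(x)<\infty$, then $\mP^x(\,\cdot\,|\,G_n)\to\mP^x_v$ in total variation on $\cF_{T_\delta}$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Since $T_{\eps_n}\uparrow T$, the strong Markov property gives, for each stopping time $S$,
\begin{equation}\label{fatou}
\liminf_{n\to\infty}\mP^y(G_n\,|\,\cF_S)/K_n\ge\1_{\{S<T\}}f(\xi_S)\qquad\mP^y\text{-almost surely.}
\end{equation}
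Fatou's lemma with $S=t$ yields $f\ge P_tf$. By (AC), $f\ge qR_qf\ge qR_qv$ everywhere, and $q\to\infty$ gives $f\ge v$.

Under the additional assumption we thus have $\mP^x(G_n)/K_n\to v(x)$. The density of $\mP^x(\,\cdot\,|\,G_n)$ on $\cF_{T_\delta}$ is $Z_n=\mP^x(G_n\,|\,\cF_{T_\delta})/\mP^x(G_n)$. By \eqref{fatou},
\[
\liminf_{n\to\infty}Z_n\ge Z:=\1_{\{T_\delta<T\}}\,v(\xi_{T_\delta})/v(x).
\]
By Proposition \ref{prop_exist}, $\mP^x_v(T_\delta<\zeta)=1$. So $Z$ is the density of $\mP^x_v$ on $\cF_{T_\delta}$, and $\mE^x[Z]=1$. As in Scheff\'e's lemma, $\mE^x|Z_n-Z|=2\,\mE^x[(Z-Z_n)^+]\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cond}]
All four families of events have the shift property required in Lemma \ref{lem_scheffe}. We check the two bounds with $v=v_1$. In the situation of Lemma \ref{lem_creep} they are already known. Otherwise
\[
I_\eps^y(1)=\int_0^\eps k(w)\,v_1(y-w)\,\dd w,
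\]
and by \eqref{cake}, $I^y_\eps(1)/K(\eps)$ is a weighted mean of the averages $r^{-1}\int_0^rv_1(y-w)\,\dd w$ with $r\le\eps$. It therefore tends to $v_1(y)$ for a.e.\ $y$. By \eqref{ratio} with $F=1$, $\mP^y(E_\eps)/K(\eps)\to v_1(y)$ for a.e.\ $y$ with $v_1(y)>0$. This gives the lower bound a.e. At the good point $x$, \eqref{sandwich} gives
\[
\limsup_{\eps\searrow0}\frac{\mP^x(E_\eps)}{K(\eps)}\le\limsup_{\eps\searrow0}\frac{I^x_\eps(1)}{K(\eps)}\le v_1(x).
\]
Lemma \ref{lem_scheffe}, applied along arbitrary sequences, proves \eqref{asymp} and the convergence in total variation. For the last statement note that $\Lambda\cap\{t<T_\delta\}\in\cF_{T_\delta}$ and that $T_\delta\uparrow\zeta$ under $\mP^x_{v_1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_both}]
We use the bounds from the previous proof for $\xi$ and for $-\xi$.

(i) The event $\{T_\eps<T\}$ is the disjoint union of $B_\eps$ and its mirror image $\hat B_\eps$. Let $\eps_n\searrow0$ be a sequence along which $m/(m+\hat m)$ converges to some $p$. Lemma \ref{lem_scheffe} applies with $K_n=m(\eps_n)+\hat m(\eps_n)$ and $v=pv_1+(1-p)v_{-1}$, and gives convergence to $\mP_v^x$ along this sequence. Different values of $p$ give different limits, since
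\[
\lim_{\delta\searrow0}\mP_v^x(\xi_{T_\delta}>0)=\mP_v^x(\cA_1)=\frac{pv_1(x)}{pv_1(x)+(1-p)v_{-1}(x)}
\]
is strictly increasing in $p$. This proves (i).

(ii) The event $\{1<\inf_t|\xi_t|<1+\eps\}$ contains the disjoint union of $C_\eps$ and $\hat C_\eps$, and is contained in $C'_\eps\cup\hat C'_\eps$. So Lemma \ref{lem_scheffe} applies with $K_n=\eps_n$ and $v=cv_1+\hat cv_{-1}$.
\end{proof}

\subsubsection{Exceptional starting points}

\begin{proof}[Proof of Proposition \ref{prop_good}]
Part (i) follows from the Lebesgue differentiation theorem and the definition of a good point.

(ii) In both cases $T_{\{-w\}}\to0$ in $\mP^0$-probability as $w\searrow0$. In the creeping case this follows from \eqref{creep} and (R). If the $1$-resolvent has a bounded continuous density $r_1$, it follows from $\mE^0[\exp(-T_{\{-w\}})]=r_1(-w)/r_1(0)$, see \cite[Corollary II.18 and Theorem II.19]{Ber}. Hence, for $x\in D$, both probabilities in
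\[
v_1(x+w)\ge\mP^{x+w}(T_{\{x\}}<T)\,v_1(x),\qquad v_1(x)\ge\mP^x(T_{\{x-w\}}<T)\,v_1(x-w)
\]
tend to $1$. The first inequality and local integrability give $v_1(x)<\infty$. The second gives $\limsup_{w\searrow0}v_1(x-w)\le v_1(x)$.

(iii) Let $\xi=\xi_0-X-Y$ with $X$ and $Y$ independent. Here $X$ is the gamma subordinator, with densities $f_t(z)=z^{t-1}e^{-z}/\Gamma(t)$ for $z>0$, and $Y$ is a compound Poisson process with L\'evy measure
\[
\sum_{n\ge2}a_n\delta_{1-\eps_n},\qquad\eps_n=e^{-n^4},\quad a_n=n^{10}\eps_n,\quad\lambda:=\sum_{n\ge2}a_n<\infty.
\]
Conditions (R) and (AC) hold, and we may take $L_t=t$ and $H=X+Y$. The density of $H_t$ is $p_t(z)=\mE[f_t(z-Y_t)]$. The function equal to $\int_0^\infty p_t(x-1)\,\dd t$ for $x>1$ and to $0$ for $x<-1$ is excessive by the Chapman--Kolmogorov equation. By \eqref{series} it equals $v_1$ a.e., hence everywhere.

We take $x=2$. Any two jumps of $Y$ add up to more than $1$, so
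\[
v_1(2)=\int_0^\infty e^{-\lambda t}\Big(f_t(1)+t\sum_{n\ge2}a_nf_t(\eps_n)\Big)\dd t.
\]
Since $1/\Gamma(t)\le2t$, the $n$-th term of the sum contributes at most $2a_n\eps_n^{-1}\int_0^\infty t^2e^{-n^4t}\,\dd t=4n^{-2}$. Thus $0<v_1(2)<\infty$.

The event $A_{\eps_n}$ occurs if the first jump of $Y$ has size $1-\eps_n$ and happens at a time $t\le1$ with $X_t<\eps_n$. For $t\le1$ we have $\mP(X_t<\eps_n)\ge e^{-1}\eps_n^t$. Therefore
\[
\mP^2(A_{\eps_n})\ge a_ne^{-\lambda-1}\int_0^1e^{-n^4t}\,\dd t\ge\tfrac12e^{-\lambda-1}\,n^6\eps_n.
\]
On the other hand, $p_1\le1$ and $m(\eps)=O(\eps\log(1/\eps))$. The Markov property at time $1$ and the upper bound in \eqref{sandwich} give
\[
\mP^2(1<T_{1/2},\,A_{\eps_n})\le\int_{3/2}^2\mP^y(A_{\eps_n})\,\dd y\le m(\eps_n)\,V\big((1,2)\big)=O(n^4\eps_n).
\]
Hence $\mP^2(1<T_{1/2}\,|\,A_{\eps_n})\to0$. But $\mP^2_{v_1}(1<T_{1/2})>0$, because $v_1>0$ on $(1,\infty)$ and $\mP(H_1<1/2)>0$.
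\end{proof}

\end{document}
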